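# Negative powers of operators with Cantor spectrum: a proof by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zarrabi proved that an operator with spectrum in the Cantor set $E_{1/q}$, with $\|T^n\|=O(n^s)$ and with sufficiently slow growth of negative powers, satisfies $\|T^{-n}\|=O(n^s)$. We give a short, self-contained proof. It applies the maximum principle once, on the convex domain cut out by the tangents to the unit circle at the points of $E_{1/q}$. A brief supplement gives the sharp growth condition. We also give a short proof of the accompanying spectral synthesis theorem.

## 1. Introduction

Fix an integer $q\ge3$ and a real number $s\ge0$. Let $\mathbb T$ be the unit circle, and put
$$
E=E_{1/q}=\Big\{\exp\Big(2\pi i(q-1)\sum_{k\ge1}\epsilon_kq^{-k}\Big):\epsilon_k\in\{0,1\}\Big\},
$$
$$
d=\frac{\log2}{\log q},\qquad b=\frac{1-d}{2-d}=\frac{\log q-\log 2}{2\log q-\log 2}.
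$$
Operators are bounded and act on a complex Banach space. Our aim is a simple proof of the following theorem.

**Theorem 1** (Zarrabi [Z, Theorem 2.2]). *Let $T$ be an invertible operator with spectrum contained in $E$. Suppose that, as $n\to+\infty$,*
$$
\|T^n\|=O(n^s)\qquad\text{and}\qquad \|T^{-n}\|=O(e^{n^\beta})\ \text{ for some }\beta<b.
$$
*Then $\|T^{-n}\|=O(n^s)$.*

### Previous results

The case $s=0$ is due to Esterle [E]; see also [ESZ, Theorem 5.1]. Esterle, Rajoelina and Zarrabi [ERZ] showed that $b$ cannot be increased. For general $s$, Agrafeuil [A] obtained $O(n^{s+1/2+\varepsilon})$, and Zarrabi removed the loss in the exponent. The recent theorems of Ransford [R] and Verreault [V] allow any spectrum of measure zero in $\mathbb T$, but concern Hilbert-space contractions.

Zarrabi's proof is the only previous proof of Theorem 1 that I know. It rests on three external ingredients:

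1. The ideal theory of regular Beurling algebras, including the identification of the spectrum of $T$ with the hull of the kernel of its functional calculus.
2. The construction of an outer function $f$, smooth on the closed disc, with prescribed decay at $E$ [E, Lemma 7.2].
3. An approximation theorem showing that $f$ is a limit, in an exponentially weighted algebra, of functions vanishing near $E$ [E, Lemma 7.1].

A comparison of two weights then gives $f(T^{q^m})=0$ for every $m$. This expresses $T^{-n}$ in terms of the powers $T^{kq^m-n}$.

### What is new

The proof in Section 2 needs none of these three ingredients. Its analytic tools are the Neumann series, the sub-mean inequality and the maximum principle. It uses no function algebra, approximation theorem or boundary regularity.

The main observation is geometric. The tangents to $\mathbb T$ at the points of $E$ cut out a convex domain whose boundary, apart from $E$, lies outside the closed unit disc. There the resolvent is controlled by positive powers alone. Inside the domain, $1-\bar\zeta z$ has positive real part for every $\zeta\in E$, and this yields an explicit function that damps the resolvent at $E$.

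I keep Zarrabi's idea of using the powers $T^{kq^m-n}$. The damping is the classical Phragmén–Lindelöf device. Lemma 1 is an easy case of a familiar type of subharmonic estimate (compare Domar [D]) and is proved in full.

The method also reaches the critical exponent. I have not found the next statement in the literature.

**Theorem 2.** *Let $T$ have spectrum in $E$, let $\|T^n\|\le A(1+n)^s$ for $n\ge0$, and suppose that $\log^+\|T^{-n}\|=o(n^b)$. Then*
$$
\|T^{-n}\|\le C(q,s)\,A\,n^s\qquad(n\ge1).
$$

Section 3 proves Theorem 2, and Section 4 treats spectral synthesis. Neither section is needed for Theorem 1.

## 2. Proof of Theorem 1

Write $\rho(z)=\operatorname{dist}(z,E)$. We use two standard facts about a holomorphic function $F$ with values in a Banach space. Both follow from the scalar case by applying a norming functional.

- $\log\|F(z)\|$ is at most the area mean of $\log\|F\|$ over any closed disc centred at $z$ in the domain of $F$.
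- If the domain is bounded and $\limsup\|F\|\le M$ at every boundary point, then $\|F\|\le M$.

**Lemma 1.** *Let $0<\beta<1/2$ and $\alpha=\beta/(1-\beta)$. If $S$ has spectrum in $E$ and $\log^+\|S^k\|=o(|k|^\beta)$ as $|k|\to\infty$, then*
$$
\log^+\|(S-z)^{-1}\|=o(\rho(z)^{-\alpha})\qquad\text{as }\rho(z)\to0 .
$$

*Proof.* Fix $0<\varepsilon\le1/4$, and choose $C_\varepsilon$ with $\|S^k\|\le C_\varepsilon e^{\varepsilon|k|^\beta}$ for all $k\in\mathbb Z$. Let $w$ satisfy $t:=\big||w|-1\big|\in(0,1/2]$. For $k\ge0$ we have $k^\beta\le t^{-\alpha}+kt$, as one sees by comparing $k$ with $t^{-1/(1-\beta)}$. The Neumann series, inside or outside $\mathbb T$, therefore gives
$$
\|(S-w)^{-1}\|\le 2C_\varepsilon\sum_{k\ge0}e^{\varepsilon k^\beta-kt/2}
\le 2C_\varepsilon\Big(1+\frac4t\Big)e^{\varepsilon t^{-\alpha}}.
$$
For small $t$, this is at most $\exp(2\varepsilon t^{-\alpha})$.

Now let $r=\rho(z)/2$ be small, and average over the disc with centre $z$ and radius $r$. On this disc $\big||w|-1\big|\le3r$, and each circle centred at $0$ meets it in length at most $2\pi r$. Since $\alpha<1$,
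$$
\log\|(S-z)^{-1}\|\le\frac{2\pi r}{\pi r^2}\int_{-3r}^{3r}2\varepsilon|t|^{-\alpha}\,dt\le\frac{24\,\varepsilon}{1-\alpha}\,r^{-\alpha}.
$$
As $\varepsilon$ is arbitrary, the lemma follows. ∎

Define
$$
\Omega=\{z:\ |z|<2\ \text{ and }\ \operatorname{Re}(\bar\zeta z)<1\text{ for all }\zeta\in E\}.
$$
This convex open set contains $0$ and is disjoint from $E$. If $z\in\partial\Omega$, then either $|z|=2$, or $\operatorname{Re}(\bar\zeta z)=1$ for some $\zeta\in E$. In the second case $|z-\zeta|^2=|z|^2-1$. Thus, in both cases,
$$
\rho(z)^2\le9(|z|-1)\qquad(z\in\partial\Omega).\tag{1}
$$

**Lemma 2.** *For $0<\alpha<1-d$ there are $c>0$ and a holomorphic function $G$ on $\Omega$ with $G(0)=1$ and $\operatorname{Re}G\ge c\rho^{-\alpha}$.*

*Proof.* Let $\mu$ be the probability measure on $E$ obtained by choosing the digits $\epsilon_k$ by independent fair coin tosses. Points with the same first $k$ digits are within $2\pi q^{-k}$ of each other, and each string of $k$ digits has probability $2^{-k}=q^{-kd}$. Taking the least $k$ with $2\pi q^{-k}\le r$, we get
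$$
\mu\{\zeta:|\zeta-\zeta_0|\le r\}\ge c_0r^d\qquad(\zeta_0\in E,\ 0<r\le3),\tag{2}
$$
where $c_0=(2\pi q)^{-d}$.

Put $\theta=\alpha+d<1$ and, using the principal branch,
$$
G(z)=\int_E(1-\bar\zeta z)^{-\theta}\,d\mu(\zeta).
$$
On $\Omega$ we have $\operatorname{Re}(1-\bar\zeta z)>0$. Hence $G$ is holomorphic, $G(0)=1$, and the integrand has real part at least $\cos(\pi\theta/2)|\zeta-z|^{-\theta}>0$. Keep only those $\zeta$ within $\rho(z)$ of a point of $E$ nearest to $z$. By (2),
$$
\operatorname{Re}G(z)\ge\cos(\pi\theta/2)\,(2\rho(z))^{-\theta}\,c_0\rho(z)^d=c\rho(z)^{-\alpha}.\qquad ∎
$$

**Proof of Theorem 1.** Choose $A$ with $\|T^k\|\le A(1+k)^s$ for $k\ge0$. After increasing $\beta$, we may assume that $0<\beta<b$ and that $\log^+\|T^k\|=o(|k|^\beta)$ as $|k|\to\infty$. Then $\alpha=\beta/(1-\beta)$ is less than $b/(1-b)=1-d$. Take $G$ and $c$ from Lemma 2.

Fix $n\ge1$, and let $N$ be the power of $q$ with $n\le N<qn$. The map $\zeta\mapsto\zeta^q$ shifts the digits, so it sends $E$ into $E$. Hence $T^N$ has spectrum in $E$, and
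$$
F(z)=T^{N-n}(T^N-z)^{-1}
$$
is holomorphic off $E$, with $F(0)=T^{-n}$. We bound $H=e^{-G}F$ at the boundary of $\Omega$.

*Points of $E$.* Lemma 1, applied to $S=T^N$, gives $\log^+\|F\|=o(\rho^{-\alpha})$. Since $\operatorname{Re}G\ge c\rho^{-\alpha}$, the function $H$ tends to $0$ at every point of $E$. The rate depends on $n$, but only the limit matters.

*Points of $\partial\Omega\setminus E$.* For $1<|z|\le2$ we have $F(z)=-\sum_{k\ge1}T^{kN-n}z^{-k}$, and all the exponents $kN-n$ are nonnegative. So
$$
\|F(z)\|\le AN^s\sum_{k\ge1}k^s|z|^{-k}\le C_sAN^s(|z|-1)^{-s-1}.
$$
Together with (1) and Lemma 2, this gives
$$
\limsup_{w\to z,\ w\in\Omega}\|H(w)\|\le KAN^s\qquad(z\in\partial\Omega\setminus E),\tag{3}
$$
where
$$
K=9^{s+1}C_s\sup_{r>0}r^{-2s-2}e^{-cr^{-\alpha}}<\infty
$$
does not depend on $n$.

The maximum principle now yields
$$
\|T^{-n}\|=e\,\|H(0)\|\le eKAN^s\le eKq^sA\,n^s.\qquad ∎
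$$

## 3. The critical exponent

**Proof of Theorem 2.** Take $G$ from Lemma 2 with $\alpha=(1-d)/2$. Fix $n$, and define $N$, $F$ and $H$ as before. Estimate (3) did not use the growth of the negative powers, so it still holds, with $K=K(q,s)$. Since $\|H\|\le\|F\|$, Lemma 1 with $\beta=b$ gives
$$
\log^+\|H\|=o(\rho^{d-1})\qquad\text{as }\rho\to0.\tag{4}
$$

For $0<\delta<1$ and $z\in\Omega$, put
$$
G_\delta(z)=\int_E\frac{d\mu(\zeta)}{1+\delta-\bar\zeta z}.
$$
The integrand has real part at least $\delta/(\delta+|\zeta-z|)^2$. Thus $\operatorname{Re}G_\delta\ge0$ on $\Omega$, and (2) gives $\operatorname{Re}G_\delta\ge c_0\delta^{d-1}/9$ where $\rho=\delta$.

By (4), the supremum of $\|e^{-G_\delta}H\|$ over $\{z\in\Omega:\rho(z)=\delta\}$ tends to $0$ with $\delta$. Choose $\delta$ so that this supremum is at most $KAN^s$. The other boundary points of $\{z\in\Omega:\rho(z)>\delta\}$ are covered by (3). Apply the maximum principle to $e^{-G_\delta}H$ on this open set, which contains $0$. Since $G_\delta(0)\le1$, we obtain
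$$
\|T^{-n}\|\le e^2KAN^s\le e^2Kq^sA\,n^s.\qquad ∎
$$

**Sharpness.** By [ERZ, Theorem 2.2], there is a Hilbert-space contraction with spectrum in $E$ such that $\log\|T^{-n}\|=O(n^b)$ and $\sup_n\|T^{-n}\|=\infty$. Theorem 1 with $s=0$ shows that these norms cannot have polynomial growth. So, for every $s$, Theorem 2 fails if $o(n^b)$ is replaced by $O(n^b)$.

## 4. Spectral synthesis

A *weight* is a function $\omega:\mathbb Z\to[1,\infty)$ with $\omega(m+n)\le\omega(m)\omega(n)$. Let $A_\omega$ be the Banach algebra of continuous functions on $\mathbb T$ with
$$
\|f\|_\omega=\sum_n|\hat f(n)|\,\omega(n)<\infty.
$$
For $\omega(n)=(1+|n|)^s$, write $A_s$ and $\|\cdot\|_s$.

**Theorem 3.** *Let $\omega$ be a weight such that, for some $C>0$,*
$$
\omega(n)=(1+n)^s,\qquad \omega(-n)\ge C^{-1}(1+n)^s\qquad(n\ge0),
$$
*and $\log\omega(-n)=o(n^b)$ as $n\to+\infty$. Then every $f\in A_\omega$ that vanishes on $E$ is a limit in $A_\omega$ of functions vanishing near $E$.*

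This contains [Z, Theorem 3.6], which assumes $\omega(-n)=O(e^{n^\beta})$ with $\beta<b$. As in [Z], we first treat $A_s$.

The following lemma is due to Herz [H] for $s=0$. The general case is [Z, Lemma 3.5], where it is credited to Agrafeuil. We follow Herz's idea of sampling at roots of unity, but use Taylor polynomials at the sample points. The approximants then vanish near $E$ at once, so no synthesis result for points or arcs is needed.

**Lemma 3.** *Every $f\in A_s$ that vanishes on $E$ is a limit in $A_s$ of functions vanishing near $E$.*

*Proof.* Regard $E$ as a $2\pi$-periodic subset of $\mathbb R$, and functions on $\mathbb T$ as $2\pi$-periodic functions. Put
$$
e_n(x)=e^{inx},\qquad p=\lfloor s\rfloor,\qquad P(w)=\sum_{j=0}^p\frac{w^j}{j!}.
$$
Since $f\in C^p$ and $E$ is perfect, $f,f',\dots,f^{(p)}$ all vanish on $E$. Fix a smooth $2\pi$-periodic function $\lambda$ with $\lambda(x)=x$ for $|x|\le3$, and let $L=\|\lambda\|_s$.

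Let $N=q^m$. For $n\in\mathbb Z$, choose $r\equiv n\pmod N$ with $|r|<N$, taking $r=n$ if $|n|<N$. Define
$$
e_{n,N}(x)=e^{irx}g(Nx),\qquad\text{where}\quad g=e^{-ir\lambda/N}P(in\lambda/N).
$$

*Convergence.* Since $1+|r+kN|\le N(1+|k|)$ for $k\in\mathbb Z$, we have $\|e^{irx}h(Nx)\|_s\le N^s\|h\|_s$ for every $h\in A_s$. Estimating power series in the Banach algebra $A_s$ gives
$$
\begin{aligned}
\|e_{n,N}\|_s&\le e^{2L}N^s|n/N|^p&&(|n|\ge N),\\
\|e_{n,N}-e_n\|_s&\le e^{2L}N^s|n/N|^{p+1}&&(|n|<N).
\end{aligned}
$$
For the second line, use $g-1=e^{-in\lambda/N}\big(P(in\lambda/N)-e^{in\lambda/N}\big)$.

Because $p\le s<p+1$, both right-hand sides are at most $e^{2L}(1+|n|)^s$, and the second tends to $0$ as $N\to\infty$ with $n$ fixed. By dominated convergence,
$$
f_N:=\sum_n\hat f(n)\,e_{n,N}\longrightarrow f\qquad\text{in }A_s .
$$

*Vanishing near $E$.* Given a point of $E$, replace all its digits after $\epsilon_{m+1}$ by $\epsilon_{m+1}$. This produces a point $a\in E\cap(2\pi/N)\mathbb Z$ at distance at most $2\pi/(qN)<3/N$. So the intervals $|x-a|<3/N$, with $a\in E\cap(2\pi/N)\mathbb Z$, cover $E$.

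On such an interval, $\lambda(Nx)=N(x-a)$ and $e^{ira}=e^{ina}$. Hence $e_{n,N}(x)=e^{ina}P(in(x-a))$, and
$$
f_N(x)=\sum_{j=0}^pf^{(j)}(a)\frac{(x-a)^j}{j!}=0.\qquad ∎
$$

**Proof of Theorem 3.** We follow Zarrabi's reduction to Lemma 3.

We first recall why $A_\omega$ contains cutoff functions: for each compact $Y\subset\mathbb T\setminus E$ there is $\chi\in A_\omega$ equal to $1$ on $Y$ and to $0$ near $E$. The infinite convolution of the uniform probability measures on $[-\eta j^{-3/2},\eta j^{-3/2}]$, $j\ge1$, is supported in $[-3\eta,3\eta]$. Its Fourier transform at $n\ne0$ has modulus at most
$$
\prod_{j\ge1}\min\Big(1,\frac{j^{3/2}}{\eta|n|}\Big)\le2^{-\lfloor(\eta|n|/2)^{2/3}\rfloor}.
$$
For small $\eta$, its convolution with the indicator of the $3\eta$-neighbourhood of $Y$ in arc length is the required $\chi$, since $b<2/3$.

Let $J$ be the closure in $A_\omega$ of the ideal of functions vanishing near $E$, and let $u$ be the class of the function $z$ in $A_\omega/J$. A character of this quotient sends $u$ to a number $\zeta$ with $|\zeta|^n\le\omega(n)$ for all $n\in\mathbb Z$. So $|\zeta|=1$, and the character is evaluation at $\zeta$. The cutoff functions force $\zeta\in E$. Thus $u$ has spectrum in $E$.

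Theorem 2, applied to multiplication by $u$, gives $\|u^n\|=O(|n|^s)$ as $|n|\to\infty$. The quotient map on $A_\omega\subset A_s$ therefore extends to a continuous homomorphism
$$
\Theta:A_s\to A_\omega/J,\qquad\Theta(g)=\sum_n\hat g(n)u^n.
$$
If $g\in A_s$ vanishes near $E$, then $g=g\chi$ for a cutoff function $\chi\in J$, so $\Theta(g)=0$. By Lemma 3, $\Theta(f)=0$ for every $f\in A_s$ vanishing on $E$. For $f\in A_\omega$, this says that $f\in J$. ∎

## References

[A] C. Agrafeuil, *On the growth of powers of operators with spectrum contained in Cantor sets*, arXiv:math/0601609.

[D] Y. Domar, *On the existence of a largest subharmonic minorant of a given function*, Ark. Mat. 3 (1957), 429–440.

[E] J. Esterle, *Distributions on Kronecker sets, strong forms of uniqueness, and closed ideals of $A^+$*, J. Reine Angew. Math. 450 (1994), 43–82.

[ERZ] J. Esterle, M. Rajoelina and M. Zarrabi, *On contractions with spectrum contained in the Cantor set*, Math. Proc. Cambridge Philos. Soc. 117 (1995), 339–343.

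[ESZ] J. Esterle, E. Strouse and F. Zouakia, *Closed ideals of the algebra of absolutely convergent Taylor series*, Bull. Amer. Math. Soc. 31 (1994), 39–43.

[H] C. S. Herz, *Spectral synthesis for the Cantor set*, Proc. Nat. Acad. Sci. U.S.A. 42 (1956), 42–43.

[R] T. Ransford, *A proof of Esterle's conjecture on negative powers of Hilbert-space contractions*, arXiv:2605.16004.

[V] W. Verreault, *A proof of conjectures of Esterle and Ransford on negative powers of contractions*, arXiv:2606.13495.

[Z] M. Zarrabi, *On powers of operators with spectrum in Cantor sets and spectral synthesis*, J. Math. Anal. Appl. (2018); arXiv:1706.02943. Numbering refers to the arXiv version.
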